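\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntt}[thm]{}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathrm{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}_4}
\newcommand{\ksep}{k_{\mathrm{sep}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title{Hermitian forms of rank 8 and the Rost invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

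\begin{document}

\begin{abstract}
We give a short proof of Rost's conjecture on the Rost invariant for groups of type $\E_7$, a theorem of Garibaldi, Petrov, and Semenov. The proof uses hermitian forms in place of Chow motives and computer calculation, and it is the same in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is usually hard to decide whether a twisted flag variety has a rational point, and one would like to read off the answer from a cohomology class. For a Severi--Brauer variety, the Brauer class does this. This article concerns the $27$-dimensional variety $X_7$ attached to a torsor $\xi$ under the split simply connected group of type $\E_7$. There the relevant class is the Rost invariant $r(\xi)\in H^3(k,\Q/\Z(2))$.

Rost conjectured in 1992 that \emph{$X_7$ has a rational point if and only if $6r(\xi)=0$ and the mod-$2$ component of $r(\xi)$ is a symbol}. We give a new proof of this statement over an arbitrary field (Theorem~\ref{main}). The closest earlier work is the following.
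\begin{itemize}
\item Garibaldi \cite{Ga01} and Chernousov \cite{Ch03} settled the case $r(\xi)=0$, showing that $\xi$ is then trivial.
\item Gille and Semenov \cite{GS10} proved, in characteristic zero, that $X_7$ has a rational point if it has a zero-cycle of odd degree.
\item Garibaldi, Petrov, and Semenov proved the conjecture in \cite[Th.~10.10]{GPS}; see also \cite[\S6]{PS07}. They lift to characteristic zero and apply \cite{GS10}. They then combine the theory of upper motives, motivic decompositions of isotropic flag varieties, the classification of generically split varieties, and a computer calculation of Steenrod operations on $X_7$.
\end{itemize}
The recent papers \cite{GP24} and \cite{GHZ26} build on that motivic proof, and we know of no other. The proof given here uses none of the results or tools just listed. It has three steps.

\subsection*{First step: hermitian forms}
Let $K/k$ be a separable quadratic extension with class $\chi\in H^1(k,\Z/2\Z)$. In \S\ref{forms.sec} we show that a hermitian form of rank $8$ over $K/k$ with trivial discriminant and Arason invariant $(a)\cdot(b)\cdot\chi$ is a multiple of a form of rank $2$. In characteristic $\ne2$ this could be deduced from Hoffmann's theorem on the dimensions of anisotropic forms in $I^4$ \cite{Ho98}. We prove it directly. The argument is modelled on Pfister's treatment of $10$-dimensional forms in $I^3$ \cite{Pf66} and includes a case of the linkage theorem of Elman and Lam \cite{EL72}.

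\subsection*{Second step: a subgroup of type $\A_7$}
In \S\ref{e7.sec} we attach to each $\xi$ split by $K$ a hermitian form $h$ of rank $8$ with Arason invariant $r(\xi)$. If $h$ is a multiple of a form of rank $2$, then $X_7$ contains $\PP^1\times\PP^1\times\PP^1$. The torus used here and the quaternion algebras attached to its roots go back to Weisfeiler \cite{We71}, and Chernousov used such tori to compute Rost invariants \cite{Ch03}. The $\A_7$-model of $\E_7$ is classical; see \cite{AF84} for twisted versions. Our relation among three quaternion algebras appears in Petrov's $7\A_1$-construction \cite[\S4]{Pe13}, which rests on work of Manivel \cite{Ma06}.

\subsection*{Third step: extensions of odd degree}
In \S\ref{odd.sec} we prove the case of the Gille--Semenov theorem that we need, in all characteristics, by gluing a single torsor on the projective line. Their proof uses the norm principle. The idea of controlling norms by torsors on a line is Gille's \cite{Gi97}.

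\subsection*{Application}
The three steps are assembled in \S\ref{rost.sec}. Beyond the structure theory of reductive groups and the basic theory of forms, everything we quote is stated in \S\ref{back.sec}. We do not treat the other results of \cite{GPS}, such as its motivic decompositions or its criterion for isotropy over an extension of odd degree.

\section{Background on algebraic groups and hermitian forms}\label{back.sec}

\subsection*{Algebraic groups}

\begin{ntt}\label{setup}
Throughout, $k$ is a field of any characteristic, $G_0$ is the split simply connected group of type $\E_7$ over $k$, $\xi\in H^1(k,G_0)$, and $G={}_\xi G_0$. Simple roots are numbered as in Bourbaki, and $X_7$ is the variety of maximal parabolic subgroups of $G$ of type $7$. Twisting the minuscule representation of $G_0$ gives a $56$-dimensional representation $V$ of $G$ over $k$. The variety $X_7$ is the closed orbit in $\PP(V)$. Over $\ksep$ it contains every weight line of every maximal torus.

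If $G$ is split, then $\xi$ is trivial. Indeed, $\xi$ then comes from the flat cohomology of the center $\mu_2$ of $G_0$, and the center lies in a split torus.
\end{ntt}

\begin{ntt}\label{index}
By Tits's classification \cite{Ti66}, the set of circled vertices in the index of a non-split group of type $\E_7$ is one of
\[
\emptyset,\quad\{1\},\quad\{6\},\quad\{7\},\quad\{1,6\},\quad\{1,6,7\},\quad\{1,3,4,6\}.
\]
So if one of the vertices $2,5,7$ is circled, then $7$ is circled.
\end{ntt}

\begin{ntt}[Grothendieck--Harder]\label{line}
Let $H$ be a connected reductive $k$-group. An $H$-torsor over $\PP^1_k$ that is trivial at a rational point is induced from $\mathcal O(1)$ by a $k$-homomorphism $\Gm\to H$. See \cite{Gi02} and \cite{An18}, or \cite[Th.~1.3.1]{BCS25} for this formulation.
\end{ntt}

\subsection*{Rost invariant}
The group $H^3(k,\Z/2\Z(2))$ is the $2$-torsion of $H^3(k,\Q/\Z(2))$. A \emph{symbol} in it is an element $(a)\cdot(b)\cdot\chi$ with $a,b\in k^\times$ and $\chi\in H^1(k,\Z/2\Z)$.

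\begin{ntt}
Every absolutely simple simply connected group $H$ has a Rost invariant $r_H\colon H^1(-,H)\to H^3(-,\Q/\Z(2))$. We write $r$ for $r_{G_0}$. We use three formal properties; see \cite{GMS} for the first two and \cite[Lemme~7]{Gi00} for the third.
\begin{enumerate}
\item[(R1)] The group of invariants $H^1(-,H)\to H^3(-,\Q/\Z(2))$ that vanish on the trivial class is generated by $r_H$.
\item[(R2)] If $\phi\colon H\to H'$ has Dynkin index $1$, for instance if it sends short coroots to short coroots, then $r_{H'}\circ\phi_*=r_H$.
\item[(R3)] If the twisting bijection $H^1(k,G)\to H^1(k,G_0)$ sends $\eta$ to $\xi'$, then $r(\xi')=r(\xi)+r_G(\eta)$.
\end{enumerate}
\end{ntt}

\begin{ntt}\label{albert}
The following facts are needed only for the easy direction of the conjecture. The inclusions $\F\subset\E_6\subset G_0$ of split simply connected groups have Dynkin index $1$. The map $H^1(k,\F\times\mu_3)\to H^1(k,\E_6)$ in flat cohomology, where $\mu_3$ is the center of $\E_6$, is surjective \cite[\S9]{Ga09}. The set $H^1(k,\F)$ classifies Albert algebras. The invariant $r_{\F}$ has order $6$, and its mod-$2$ component is the symbol of the associated octonion algebra; see \cite[\S40]{KMRT} and \cite{PR95}.
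\end{ntt}

\subsection*{Hermitian forms}

\begin{ntt}
Let $K/k$ be a separable quadratic field extension, $\chi\in H^1(k,\Z/2\Z)$ its class, and $N\subset k^\times$ its group of norms. A \emph{form} is a nondegenerate hermitian form over $K/k$. Every form has a diagonalization $\qf{a_1,\dots,a_n}$ with $a_i\in k^\times$, and the entries matter only modulo $N$. For even $n$, the \emph{discriminant} is $(-1)^{n/2}a_1\cdots a_n\in k^\times/N$. We write $h_\an$ for the anisotropic part of $h$ and $\sim$ for Witt equivalence. A \emph{value} of $h$ is a nonzero element $h(v,v)$. An isotropic form has every element of $k^\times$ as a value.

The quadratic form $q_h(v)=h(v,v)$ over $k$ is isotropic, or hyperbolic, exactly when $h$ is. Hence it determines $h$, and results on quadratic forms carry over to forms.

A \emph{Pfister form} is a form $\tau=\pf{a_1,\dots,a_m}=\qf{1,-a_1}\otimes\dots\otimes\qf{1,-a_m}$ with $m\ge1$. Then $q_\tau$ is an $(m+1)$-fold quadratic Pfister form. So $\tau$ is anisotropic or hyperbolic, and $t\tau\simeq\tau$ for every value $t$ of $\tau$ \cite[\S9]{EKM}. We write $k(\tau)$ for the function field of the projective quadric $q_\tau=0$. The algebra $K\otimes k(\tau)$ is again a field.
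\end{ntt}

\begin{ntt}
We use three standard results, each valid in every characteristic.
\begin{enumerate}
\item[(H1)] If $h$ has even rank and trivial discriminant, then $q_h\in I^3_q(k)$, so it has an Arason invariant $e_3(h)\in H^3(k,\Z/2\Z(2))$. This invariant is additive on Witt classes, compatible with field extensions, and unchanged by scaling. One has $e_3(\pf{a,b})=(a)\cdot(b)\cdot\chi$, and this is zero only if $\pf{a,b}$ is hyperbolic. See \cite[\S16]{EKM} and \cite[\S\S8, 10]{Se95}.
\item[(H2)] Let $\tau$ be an anisotropic Pfister form, and let $\theta\ne0$ be an anisotropic form that becomes hyperbolic over $k(\tau)$. Then $\theta\simeq\qf{t_1,\dots,t_l}\otimes\tau$, where $t_1$ may be any given value of $\theta$. This follows from the Cassels--Pfister subform theorem \cite[\S\S22, 23]{EKM}.
\item[(H3)] Let $\pf a$ be anisotropic and put $F=k(\pf a)$. If $h$ is a form over $K/k$ and $h_F$ is not hyperbolic, then $(h_F)_\an$ has a value in $k^\times$. Indeed, $F$ is purely transcendental over the function field of a conic. That function field is excellent, so the anisotropic part of $(q_h)_F$ is defined over $k$. See \cite{Ro90}, \cite[\S29]{EKM}, and \cite{MT16}.
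\end{enumerate}
\end{ntt}

\begin{ntt}\label{rostSU}
Let $h$ have rank $8$ and trivial discriminant. Twisting $h$ by $\eta\in H^1(k,\SU(h))$ gives a form $h'$ of rank $8$ and trivial discriminant, and all such forms arise. It is well known (cf.~\cite[\S31.B]{KMRT}) that
\[
r_{\SU(h)}(\eta)=e_3(h')-e_3(h).
\]
Here is a proof for all characteristics. The right side is an invariant that vanishes on the trivial class. It is not identically zero, since over the rational function field $k(x,y)$ it distinguishes $\pf{x,y}\perp\pf{1,1}$ from the hyperbolic form. The left side is killed by $2$, by restriction and corestriction, since $\SU(h)_K=\SL_8$. So the two sides agree by (R1).
\end{ntt}

\section{Hermitian forms of rank 8}\label{forms.sec}

We call a form \emph{null} if it has even rank, trivial discriminant, and $e_3=0$. The next three lemmas are well known.

\begin{lem}\label{common}
If $h$ and $h'$ have rank $\ge m$ and $h\perp-h'$ has Witt index $\ge m$, then $h$ and $h'$ have a common subform of rank $m$.
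\end{lem}

\begin{proof}
Let $m\ge1$. Then $h(v,v)=h'(v',v')$ for some $(v,v')\ne0$. If this element is nonzero, it is a common value. If it is zero, one of the two forms is isotropic, and any value of the other is a common value. Splitting off a common value lowers the Witt index by $1$, and we conclude by induction.
\end{proof}

\begin{lem}\label{null}
A null form of rank $<8$ is hyperbolic. If a null form $\rho$ of rank $8$ contains $u\qf{1,-x,-y}$, then $\rho\simeq u\pf{x,y,z}$ for some $z\in k^\times$.
\end{lem}

\begin{proof}
We use induction on the rank, over all fields at once. A null form of rank $2$ is hyperbolic. One of rank $4$ is similar to a Pfister form, hence hyperbolic by (H1).

Let $\rho$ be null of rank $6$ or $8$, with a subform $u\qf{1,-x,-y}$. If $\rho$ is isotropic, it is hyperbolic by induction, and in rank $8$ we take $z=1$. Suppose that $\rho$ is anisotropic, and put $\tau=\pf{x,y}$. A subform of rank $3$ of a hyperbolic form of rank $4$ is isotropic. Therefore $\tau$ is anisotropic, and $\rho$ becomes isotropic over $k(\tau)$. By induction it becomes hyperbolic there. Now (H2) excludes rank $6$, and in rank $8$ it gives $\rho\simeq\qf{u,-uz}\otimes\tau$ for some $z$.
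\end{proof}

\begin{lem}\label{parity}
Let $\pf a$ be anisotropic. If a form $h$ of even rank and trivial discriminant becomes hyperbolic over $k(\pf a)$, then $h_\an$ is a multiple of $\pf a$ and its rank is divisible by $4$.
\end{lem}

\begin{proof}
By (H2), $h_\an\simeq\qf{t_1,\dots,t_l}\otimes\pf a$ with $l\ge0$. This form has discriminant $a^l$, and $a\notin N$. So $l$ is even.
\end{proof}

\begin{prop}\label{binary}
Let $h$ be a form of rank $8$ and trivial discriminant such that $e_3(h)=(a)\cdot(b)\cdot\chi$. Then $h\simeq\qf{c_1,c_2,c_3,c_4}\otimes\pf d$ for some $c_i,d\in k^\times$.
\end{prop}

\begin{proof}
If $e_3(h)=0$, apply Lemma~\ref{null}. Otherwise $\pi=\pf{a,b}$ is anisotropic. After scaling, $h$ contains a form $\qf{1,-x,-y}$. Put $\tau=\pf{x,y}$ and $F=k(\pf a)$.

\emph{We first find a null form $\rho$ over $K/k$ with $\rho_F\simeq h_F$.} The form $h_F$ is null, so $h_F\simeq\tau_F\perp-z\tau_F$ for some $z\in F^\times$ by Lemma~\ref{null}. We can take $z$ in $k^\times$. This is clear if $\tau_F$ is hyperbolic. Otherwise $z\tau_F$ is the anisotropic part of $(\tau\perp-h)_F$. It has a value $z'\in k^\times$ by (H3), and then $z\tau_F\simeq z'\tau_F$. Put $\rho=\pf{x,y,z}$.

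\emph{Next we show that $h\perp-t\pi$ has Witt index $\ge2$ for some $t\in k^\times$.} Let $\theta=(h\perp-\rho)_\an$. It is nonzero because $e_3(\theta)=e_3(\pi)\ne0$. Its rank is at most $10$ because $h$ and $\rho$ both contain $\qf{1,-x,-y}$. Since $\theta_F$ is hyperbolic, Lemma~\ref{parity} shows that its rank is $4$ or $8$.

The form $h\perp-\theta$ has rank $>8$ and is Witt equivalent to $\rho$, so it is isotropic. Hence $h$ and $\theta$ have a common value $t$. By (H2), $\theta$ contains $t\pf a$, as does $t\pi$. So the null form $\theta\perp-t\pi$ has rank at most $12$ and Witt index $\ge2$. It is therefore Witt equivalent to a null form $\rho'$ of rank $8$, and
\begin{equation}\label{witt}
h\perp-t\pi\;\sim\;\rho\perp\rho'.
\end{equation}
The left side has rank $12$, and it is isotropic because $t$ is a value of $h$. So the right side, of rank $16$, has Witt index $\ge3$. By Lemma~\ref{common}, $\rho$ and $-\rho'$ have a common subform $u\qf{1,-x',-y'}$. By Lemma~\ref{null}, both contain $u\pf{x',y'}$. Thus the right side of \eqref{witt} has Witt index $\ge4$, and the left side has Witt index $\ge2$.

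\emph{Finally we factor $h$.} By Lemma~\ref{common}, $h$ and $t\pi$ have a common subform $c\pf d$, which is anisotropic because $\pi$ is. Over $k(\pf d)$ both $\pi$ and $h$ become isotropic. There $\pi$ is hyperbolic, so $h$ is null, and hence $h$ is hyperbolic by Lemma~\ref{null}. By Lemma~\ref{parity}, $h_\an$ is a multiple of $\pf d$ of rank divisible by $4$. We recover $h$ from $h_\an$ by adding copies of the hyperbolic form $\qf{1,-1}\otimes\pf d$.
\end{proof}

\section{Groups of type $\E_7$ split by a quadratic extension}\label{e7.sec}

\begin{dfn}
Let $h$ be a form of rank $8$. A $k$-homomorphism $\SU(h)\to G$ is \emph{standard} if over $\ksep$ it is the simply connected cover of a subsystem subgroup of type $\A_7$.
\end{dfn}

\begin{ntt}
Fix a standard homomorphism and any diagonalization $h=\qf{a_1,\dots,a_8}$. The diagonal torus of $\SU(h)$ maps onto a maximal torus $T$ of $G$. This torus splits over $K$, and the nontrivial automorphism of $K/k$ acts on its characters by $-1$.

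Let $\varepsilon_1,\dots,\varepsilon_8$ be the weights of the natural representation of $\SU(h)_K=\SL_8$, so that $\sum\varepsilon_i=0$ and $(\varepsilon_i,\varepsilon_j)=\delta_{ij}-\frac18$. In these coordinates the weights of $V$ are $\pm(\varepsilon_i+\varepsilon_j)$ for $i\ne j$, and the roots of $G$ are
\[
\varepsilon_i-\varepsilon_j\quad(i\ne j)\qquad\text{and}\qquad\gamma_I=\sum_{i\in I}\varepsilon_i\quad(I\subset\{1,\dots,8\},\ |I|=4).
\]
Note that $(\gamma_I,\gamma_J)=|I\cap J|-2$.

For each root $\alpha$, the root subgroups for $\pm\alpha$ generate a simply connected $k$-subgroup $G_\alpha$ of type $\A_1$. Write $G_\alpha=\SL_1(Q_\alpha)$ with $Q_\alpha$ a quaternion algebra. Orthogonal roots give commuting subgroups. For $\alpha=\varepsilon_i-\varepsilon_j$ we have $G_\alpha=\SU(\qf{a_i,a_j})$, so $Q_\alpha$ is the cyclic algebra $(K,-a_ia_j)$.
\end{ntt}

\begin{lem}\label{triple}
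Let $\alpha,\beta,\gamma$ be pairwise orthogonal roots such that $\frac12(\alpha+\beta+\gamma)$ is a weight of $V$. Then $Q_\alpha\otimes Q_\beta\otimes Q_\gamma$ is split. If all three factors are split, then $X_7(k)\ne\emptyset$.
\end{lem}

\begin{proof}
Reflections in $\alpha,\beta,\gamma$ show that all eight vectors $\frac12(\pm\alpha\pm\beta\pm\gamma)$ are weights. This set is Galois stable, so the sum of the eight weight lines descends to a $k$-subspace $W\subset V$. Since $V$ is minuscule, $W$ is stable under $G_\alpha\times G_\beta\times G_\gamma$. Its weights show that over $\ksep$ it is the tensor product of the three $2$-dimensional representations. The Tits algebra of that representation is $Q_\alpha\otimes Q_\beta\otimes Q_\gamma$, so this algebra is isomorphic to $\End_k(W)$ \cite[\S27]{KMRT}.

If the three factors are split, then $W\simeq k^2\otimes k^2\otimes k^2$ as a representation of $\SL_2^3$. Over $\ksep$ the lines spanned by pure tensors form a single orbit, which includes the weight lines of $W$. So all these lines lie in $X_7$, and some of them are defined over $k$.
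\end{proof}

\begin{lem}\label{dict}
Suppose that there is a standard homomorphism $\SU(h)\to G$.
\begin{enumerate}
\item\label{dict.1} The discriminant of $h$ is trivial.
\item\label{dict.2} If $h\simeq\qf{c_1,c_2,c_3,c_4}\otimes\pf d$, then $X_7(k)\ne\emptyset$.
\item\label{dict.3} If $h$ is null, then $\xi$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Take any diagonalization of $h$. For $I=\{i,j,l,m\}$ put $a_I=a_ia_ja_la_m$. The roots $\varepsilon_i-\varepsilon_j$, $\varepsilon_l-\varepsilon_m$, $\gamma_I$ are pairwise orthogonal with half-sum $\varepsilon_i+\varepsilon_l$. Lemma~\ref{triple} therefore gives
\begin{equation}\label{QI}
Q_{\gamma_I}\simeq(K,a_I).
\end{equation}

\eqref{dict.1} We have $\gamma_{1234}=-\gamma_{5678}$, so $a_{1234}\equiv a_{5678}$ modulo $N$ by \eqref{QI}.

\eqref{dict.2} Use the diagonalization $\qf{c_1,-dc_1,\dots,c_4,-dc_4}$. Then $a_{1234}$, $a_{1256}$, $a_{1278}$ are squares, so the roots $\gamma_{1234}$, $\gamma_{1256}$, $\gamma_{1278}$ have split quaternion algebras. These roots are pairwise orthogonal with half-sum $\varepsilon_1+\varepsilon_2$, and Lemma~\ref{triple} applies.

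\eqref{dict.3} By Lemma~\ref{null}, $h\simeq u\pf{x,y,z}$. Index the diagonal entries by $v\in\mathbb F_2^3$, so that $a_v=u(-x)^{v_1}(-y)^{v_2}(-z)^{v_3}$. For each of the seven $2$-dimensional subspaces $I\subset\mathbb F_2^3$, the element $a_I$ is a square, so $G_{\gamma_I}\simeq\SL_2$. Two such subspaces share exactly two elements, so the seven roots $\gamma_I$ are pairwise orthogonal. Hence $G$ contains a split torus of rank $7$, and $\xi$ is trivial by \ref{setup}.
\end{proof}

\begin{prop}\label{exists}
Suppose that $k$ is infinite and that $\xi_K$ is trivial. Then there are a form $h$ of rank $8$ and a standard homomorphism $\SU(h)\to G$. Moreover, $r(\xi)=e_3(h)$.
\end{prop}

\begin{proof}
Let $Y$ be the variety of Borel subgroups of the split group $G_K$. The Weil restriction $R_{K/k}(Y)$ contains an affine space as a dense open subset, so its $k$-points are dense. Being opposite is a nonempty open condition on pairs of Borel subgroups. Hence some Borel subgroup $B$ of $G_K$ is opposite to its Galois conjugate $\bar B$.

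The intersection $B\cap\bar B$ descends to a maximal $k$-torus of $G$ that splits over $K$. Galois conjugation exchanges its positive and negative roots. It therefore acts by $-1$, since the Dynkin diagram of $\E_7$ has no nontrivial automorphism. So a subsystem of type $\A_7$ is Galois stable and defines a $k$-subgroup. This subgroup splits over $K$, and it is of outer type because $-1$ is not in the Weyl group of $\A_7$. Its simply connected cover is thus $\SU(h)$ for a form $h$ of rank $8$ \cite[\S26]{KMRT}. This gives a standard homomorphism $\phi\colon\SU(h)\to G$, which has Dynkin index $1$.

By Lemma~\ref{dict}\eqref{dict.1}, some cocycle $\eta$ with values in $\SU(h)$ twists $h$ into the hyperbolic form $h_0$. Let $\xi'\in H^1(k,G_0)$ correspond to $\phi_*\eta$ as in (R3). Twisting $\phi$ by $\eta$ gives a standard homomorphism $\SU(h_0)\to{}_{\xi'}G_0$. So $\xi'$ is trivial by Lemma~\ref{dict}\eqref{dict.3}. Now (R3), (R2), and \ref{rostSU} give
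\[
0=r(\xi')=r(\xi)+r_{\SU(h)}(\eta)=r(\xi)-e_3(h).\qedhere
\]
\end{proof}

\section{Descent along extensions of odd degree}\label{odd.sec}

Put $\hat G=(G\times\Gm)/\mu_2$, with $\mu_2$ embedded diagonally, and let $\nu\colon\hat G\to\Gm$ be the character $(g,z)\mapsto z^2$. We call a cocharacter $\lambda$ of $\hat G$ \emph{odd} if the integer $\langle\nu,\lambda\rangle$ is odd.

\begin{lem}\label{cochar}
The variety $X_7$ has a rational point if and only if $\hat G$ has an odd cocharacter defined over $k$.
\end{lem}

\begin{proof}
A cocharacter $\lambda$ of $\hat G$ amounts to a cocharacter $\bar\lambda$ of the adjoint group $G/\mu_2$ together with an integer $\langle\nu,\lambda\rangle$ that is even exactly when $\bar\lambda$ lifts to $G$. Over $\ksep$, the cocharacter $\bar\lambda$ is conjugate to a dominant coweight $\sum m_i\omega_i^\vee$. The fundamental coweights outside the coroot lattice are $\omega_2^\vee,\omega_5^\vee,\omega_7^\vee$. So $\lambda$ is odd exactly when $m_2+m_5+m_7$ is odd.

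If $\lambda$ is defined over $k$, it determines a parabolic $k$-subgroup of type $\{i\mid m_i>0\}$. For odd $\lambda$ this set meets $\{2,5,7\}$, and $X_7(k)\ne\emptyset$ by \ref{index}. Conversely, suppose that $G/\mu_2$ has a parabolic $k$-subgroup of type $7$. The center of a Levi $k$-subgroup is a split torus of rank $1$. It provides a $k$-cocharacter conjugate to $\omega_7^\vee$, which we pair with the integer $1$.
\end{proof}

\begin{prop}[cf.~{\cite[Cor.~3.5]{GS10}}]\label{odd}
If $X_7$ has a point over a finite separable extension $L/k$ of odd degree, then it has a point over $k$.
\end{prop}

\begin{proof}
By Lemma~\ref{cochar}, $\hat G$ has an odd cocharacter $\mu$ over $L$. Put $n=\langle\nu,\mu\rangle$. Choose a closed point $x\in\mathbb A^1_k$ with residue field $L$. Its completed local ring is isomorphic to $L[[u]]$ as a $k$-algebra. Glue the trivial $\hat G$-torsors over $\PP^1_k\setminus\{x\}$ and over $\Spec L[[u]]$ by means of $\mu(u)\in\hat G(L((u)))$, as in \cite{BL95}. The result is a torsor $\mathcal E$ over $\PP^1_k$ that is trivial at $\infty$.

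The line bundle $\nu_*\mathcal E$ is glued by $u^n$, so it has odd degree $\pm n[L:k]$. By \ref{line}, $\mathcal E$ is induced from $\mathcal O(1)$ by a $k$-cocharacter $\lambda$, so this degree equals $\langle\nu,\lambda\rangle$. Thus $\lambda$ is odd, and Lemma~\ref{cochar} applies.
\end{proof}

\section{Application to the Rost invariant}\label{rost.sec}

We first recover the case of \cite{Ga01} and \cite{Ch03} that we need.

\begin{lem}\label{kernel}
Suppose that the absolute Galois group of $k$ is a pro-$2$ group. If $r(\xi)=0$, then $\xi$ is trivial.
\end{lem}

\begin{proof}
The field $k$ is infinite, and $\xi$ is trivial over the top of some tower $k=k_0\subset\dots\subset k_n$ of separable quadratic extensions. We use induction on $n$. For $n\ge1$, the induction hypothesis shows that $\xi$ is trivial over $K=k_1$. Proposition~\ref{exists} gives a standard homomorphism $\SU(h)\to G$ with $h$ null, and Lemma~\ref{dict}\eqref{dict.3} applies.
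\end{proof}

\begin{thm}[Garibaldi--Petrov--Semenov]\label{main}
Let $k$ be any field, $G_0$ the split simply connected group of type $\E_7$ over $k$, and $\xi\in H^1(k,G_0)$. The following are equivalent.
\begin{enumerate}
\item\label{main.1} $6r(\xi)=0$, and the mod-$2$ component of $r(\xi)$ is a symbol.
\item\label{main.2} The variety $X_7$ of the group ${}_\xi G_0$ has a rational point.
\item\label{main.3} The class $\xi$ comes from $H^1(k,\E_6)$, where $\E_6$ is split and simply connected.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{main.1}$\Rightarrow$\eqref{main.2}. The fixed field of a Sylow $2$-subgroup of the absolute Galois group of $k$ is a union of finite separable extensions of odd degree. By Proposition~\ref{odd} we may replace $k$ by this field. Then $k$ is infinite, and $\xi$ is split by a separable extension of $2$-power degree. So $r(\xi)$ has $2$-power order and equals its mod-$2$ component, say $r(\xi)=(a)\cdot(b)\cdot\chi$.

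If $\chi=0$, then $\xi$ is trivial by Lemma~\ref{kernel}. Otherwise $\chi$ defines a separable quadratic extension $K$. We have $r(\xi_K)=0$, so $\xi_K$ is trivial by the same lemma. Proposition~\ref{exists} gives a standard homomorphism $\SU(h)\to G$ with $e_3(h)=(a)\cdot(b)\cdot\chi$. By Proposition~\ref{binary}, $h\simeq\qf{c_1,c_2,c_3,c_4}\otimes\pf d$. So $X_7(k)\ne\emptyset$ by Lemma~\ref{dict}\eqref{dict.2}.

The other two implications are standard. Let $M$ be the standard Levi subgroup of the parabolic subgroup $P_7\subset G_0$. Its derived group is $\E_6$.

\eqref{main.2}$\Rightarrow$\eqref{main.3}. We argue as in \cite{GPS}. A rational point of $X_7$ reduces $\xi$ to $P_7$, and hence to $M$. Since $M/\E_6\simeq\Gm$, Hilbert's Theorem~90 reduces it to $\E_6$.

\eqref{main.3}$\Rightarrow$\eqref{main.1}. By \ref{albert}, $\xi$ comes from $\F\times\mu_3$. The group $\mu_3$ lies in the central torus $\Gm$ of $M$, so $\xi$ comes from $\F\times\Gm$, and hence from $\F$. Now \eqref{main.1} follows from (R2) and \ref{albert}.
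\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[AF84]{AF84} B.~N. Allison and J.~R. Faulkner, \emph{A Cayley--Dickson process for a class of structurable algebras}, Trans. Amer. Math. Soc. \textbf{283} (1984), 185--210.

\bibitem[An18]{An18} J.~Ansch\"utz, \emph{A Tannakian classification of torsors on the projective line}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018); arXiv:1703.00702.

\bibitem[BL95]{BL95} A.~Beauville and Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 335--340.

\bibitem[B\v{C}S25]{BCS25} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, and F.~Scavia, \emph{Generically trivial torsors under constant groups}, arXiv:2505.00505.

\bibitem[Ch03]{Ch03} V.~Chernousov, \emph{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003), 297--330.

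\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko, and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[EL72]{EL72} R.~Elman and T.~Y. Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra \textbf{23} (1972), 181--213.

\bibitem[Ga01]{Ga01} S.~Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. \textbf{76} (2001), 684--711.

\bibitem[Ga09]{Ga09} S.~Garibaldi, \emph{Cohomological invariants: exceptional groups and spin groups}, Mem. Amer. Math. Soc. \textbf{200} (2009), no.~937.

\bibitem[GMS]{GMS} S.~Garibaldi, A.~Merkurjev, and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, Amer. Math. Soc., 2003.

\bibitem[GPS]{GPS} S.~Garibaldi, V.~Petrov, and N.~Semenov, \emph{Shells of twisted flag varieties and the Rost invariant}, Duke Math. J. \textbf{165} (2016), 285--339; arXiv:1012.2451.

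\bibitem[GHZ26]{GHZ26} N.~Geldhauser, A.~Henke, and M.~Zhykhovich, \emph{Motives, cohomological invariants and the Freudenthal magic square}, arXiv:2603.10617.

\bibitem[GP24]{GP24} N.~Geldhauser and V.~Petrov, \emph{Tits construction and Rost invariant}, arXiv:2408.10969.

\bibitem[Gi97]{Gi97} P.~Gille, \emph{La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global}, Publ. Math. IH\'ES \textbf{86} (1997), 199--235.

\bibitem[Gi00]{Gi00} P.~Gille, \emph{Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory \textbf{21} (2000), 57--100.

\bibitem[Gi02]{Gi02} P.~Gille, \emph{Torseurs sur la droite affine}, Transform. Groups \textbf{7} (2002), 231--245; erratum, \textbf{10} (2005), 267--269.

\bibitem[GS10]{GS10} P.~Gille and N.~Semenov, \emph{Zero-cycles on projective varieties and the norm principle}, Compos. Math. \textbf{146} (2010), 457--464.

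\bibitem[Ho98]{Ho98} D.~W. Hoffmann, \emph{On the dimensions of anisotropic quadratic forms in $I^4$}, Invent. Math. \textbf{131} (1998), 185--198.

\bibitem[KMRT]{KMRT} M.-A. Knus, A.~Merkurjev, M.~Rost, and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc. Colloq. Publ. 44, 1998.

\bibitem[Ma06]{Ma06} L.~Manivel, \emph{Configurations of lines and models of Lie algebras}, J. Algebra \textbf{304} (2006), 457--486.

\bibitem[MT16]{MT16} A.~Merkurjev and J.-P. Tignol, \emph{Excellence of function fields of conics}, Enseign. Math. \textbf{62} (2016), 421--456.

\bibitem[PR95]{PR95} H.~P. Petersson and M.~L. Racine, \emph{On the invariants mod $2$ of Albert algebras}, J. Algebra \textbf{174} (1995), 1049--1072.

\bibitem[Pe13]{Pe13} V.~Petrov, \emph{A rational construction of Lie algebras of type $E_7$}, arXiv:1309.7325.

\bibitem[PS07]{PS07} V.~Petrov and N.~Semenov, \emph{Higher Tits indices of linear algebraic groups}, arXiv:0706.2827.

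\bibitem[Pf66]{Pf66} A.~Pfister, \emph{Quadratische Formen in beliebigen K\"orpern}, Invent. Math. \textbf{1} (1966), 116--132.

\bibitem[Ro90]{Ro90} M.~Rost, \emph{On quadratic forms isotropic over the function field of a conic}, Math. Ann. \textbf{288} (1990), 511--513.

\bibitem[Se95]{Se95} J.-P. Serre, \emph{Cohomologie galoisienne: progr\`es et probl\`emes}, S\'eminaire Bourbaki, Exp.~783, Ast\'erisque \textbf{227} (1995), 229--257.

\bibitem[Ti66]{Ti66} J.~Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 33--62.

\bibitem[We71]{We71} B.~Weisfeiler, \emph{Semisimple algebraic groups which are split over a quadratic extension}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 56--71.

\end{thebibliography}

\end{document}
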